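\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{note}[theorem]{Note}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}
\newcommand\ii{\mathrm i}
\newcommand\al{\alpha}
\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\ph{\varphi}
\newcommand\ga{\gamma}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Pick{\mathcal P}
\newcommand\Schur{\mathcal S}
\newcommand\E{\mathcal E}
\newcommand\M{\mathcal M}
\newcommand\N{\mathcal N}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}

\title{Boundary Nevanlinna-Pick interpolation on the bidisc via realization and approximation}
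\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when finitely many jets, prescribed at points of the bidisc and of its distinguished boundary, are those of a function in the Schur class that is analytic at these points. The criterion is a finite matrix condition, and when it holds there is a rational solution of explicitly bounded degree. In particular we obtain a two-variable form of Sarason's theorem on boundary Nevanlinna-Pick interpolation, together with a criterion for uniqueness. We also solve the problem of prescribing angular derivatives on an arbitrary subset of the torus.
\end{abstract}

\section{Introduction}
In this paper we solve the Nevanlinna-Pick problem for the bidisc with interpolation nodes on the torus, and the more general problem in which any finite number of derivatives are prescribed at each node. In one variable the subject goes back to R. Nevanlinna \cite{Nev}. Its distinctive feature is that positivity of the Pick matrix does not guarantee a solution. D. Sarason \cite{S} showed that the matrix must be either positive definite or minimally positive, and J. Agler and N. J. Young \cite{AY} derived this criterion from the reduction method of Julia and Nevanlinna. Higher derivatives at one boundary point are treated in \cite{ALY,Bol}.

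For nodes inside the bidisc, Agler's theorem \cite{Ag,AM,BT} replaces the Pick matrix by a pair of positive matrices. Several boundary problems have also been studied. J. A. Ball and V. Bolotnikov \cite{BB} treat nodes on the torus in the relaxed form, where the derivatives are only bounded above. Agler, J. E. McCarthy and Young deal with nodes on the faces of the bidisc \cite{AMYface}, with angular derivatives at one point \cite{AMYcara}, and with data given on a whole open subset of the distinguished boundary \cite{AMY}. Non-tangential expansions of higher order at one point are the subject of \cite{AMhankel}. To our knowledge there has been no criterion for the exact problem, the one that corresponds to Sarason's theorem.

Two simple features of the one-variable theory are lost in the bidisc. Minimal positivity no longer implies solvability, and a problem that is solvable in the angular sense may have no solution analytic at the nodes. The condition that takes the place of minimal positivity, which we call \emph{regularity}, says that the data do not force a realization to be singular at a node.

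The sufficiency of this condition comes from the lurking isometry method of \cite{Ag}. Necessity is much harder, because nothing is assumed about a solution away from the nodes. We prove it in three steps. First we construct realizations whose resolvents are controlled by the distance to the support of a boundary measure. Next we approximate a given solution, with an error that decays faster than any power of a parameter $N$, by functions whose realizations have resolvents of size $O(N^4)$ at the nodes. Finally, since a semialgebraic function cannot decay so fast without vanishing, the error can be removed altogether.

The paper is arranged as follows. Section \ref{theorems} contains the problems and three theorems. Section \ref{pairs} relates Pick pairs to realizations, and Section \ref{examples} gives examples. The first two steps above occupy Sections \ref{measure} and \ref{approx}, and the solvability criteria are proved in Section \ref{criterion}. Section \ref{angular} concerns angular derivatives on arbitrary sets. In Section \ref{pick} we transfer the first-order criterion to the Pick class.

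\section{The interpolation problems and three theorems}\label{theorems}
Let $\D$, $\T$ and $\Pi$ be the open unit disc, the unit circle and the upper half plane. Coordinates are written as superscripts, so that $z=(z^1,z^2)$. The \emph{Schur class} $\Schur$ consists of the analytic functions on $\D^2$ that are bounded by $1$. For a positive semidefinite form $A$ we write $A[\la]=A(\la,\la)$ and $\ker A=\{\la:A[\la]=0\}$.

\medskip\noindent{\bf Problem $\partial CF\Schur$:} {\em Given distinct points $\xi_1,\dots,\xi_n\in\D^2\cup\T^2$, positive integers $m_1,\dots,m_n$ and a polynomial $w$, find $\ph\in\Schur$ that extends analytically to a neighbourhood of each $\xi_j$ and satisfies
\[
\ph(z)-w(z)=O(|z-\xi_j|^{m_j})\quad\mbox{as } z\to\xi_j,\qquad j=1,\dots,n.
\]}

Let $\E$ be the span of the functionals $h\mapsto\partial^\al h(\xi_j)$, $|\al|<m_j$. The interpolation conditions say that $\la(\ph)=\la(w)$ for all $\la\in\E$. Define operators $X^r$ on $\E$ by $(X^r\la)(h)=\la(z^rh)$. A \emph{Pick pair} is a pair $A=(A^1,A^2)$ of positive semidefinite forms on $\E$ such that
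\begin{equation}\label{stein}
|\la(1)|^2-|\la(w)|^2\ \ge\ \sum_r\big(A^r[\la]-A^r[X^r\la]\big)\qquad\mbox{for all }\la\in\E.
\end{equation}
We call the pair \emph{regular} if, for every node $\xi\in\T^2$ and every $\la\in\E$ with $\la(1)=0$,
\begin{equation}\label{regular}
(X^r-\xi^r)\la\in\ker A^r\ \ (r=1,2)\quad\Longrightarrow\quad \la\in\ker A^r\ \ (r=1,2).
\end{equation}
For example, a pair of positive definite forms is always regular.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[\rm(1)] Problem $\partial CF\Schur$ has a solution.
\item[\rm(2)] The problem has a regular Pick pair.
\item[\rm(3)] The problem has a rational solution of degree at most $\dim\E=\frac12\sum_j m_j(m_j+1)$ in each variable.
\end{enumerate}
\end{theorem}

The data here are arbitrary complex numbers. When all nodes are interior, regularity is vacuous and we recover Agler's theorem. For first-order data with unimodular values there is a sharper statement, in terms of $n\times n$ matrices.

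\medskip\noindent{\bf Problem $\partial NP\Schur$:} {\em Given distinct $\xi_1,\dots,\xi_n\in\T^2$, values $\eta_j\in\T$ and numbers $\rho_j^r\ge0$, find $\ph\in\Schur$, analytic at each $\xi_j$, such that
\[
\ph(\xi_j)=\eta_j,\qquad \xi_j^r\,\bar\eta_j\,\frac{\partial\ph}{\partial z^r}(\xi_j)=\rho_j^r\qquad (j=1,\dots,n,\ r=1,2).
\]}

An \emph{exact Pick pair} for this problem is a pair of positive semidefinite matrices such that, for all $i,j$ and $r$,
\begin{equation}\label{exact}
1-\eta_i\bar\eta_j=\sum_r\big(1-\xi_i^r\,\overline{\xi_j^r}\big)A^r_{ij},\qquad A^r_{jj}=\rho^r_j.
\end{equation}
In this context $\E$ denotes the space of functionals $\la(h)=\sum c_ih(\xi_i)$, and we put $\la(w)=\sum c_i\eta_i$ and $A^r[\la]=\sum c_i\bar c_jA^r_{ij}$. Thus $X^r$ is the diagonal matrix with entries $\xi_i^r$, and equality holds in (\ref{stein}). Regularity is again defined by (\ref{regular}).

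\begin{theorem}\label{sarason2}
Problem $\partial NP\Schur$ is solvable if and only if it has a regular exact Pick pair. If $A$ is such a pair then there is a rational inner solution of degree at most $\rank A^r\le n$ in $z^r$.

Let $A$ maximize $\rank A^1+\rank A^2$ among regular exact Pick pairs. The solution is unique if and only if, for every $z\in\D^2$, there exists $\la\in\E$ such that
\begin{equation}\label{unique}
\la(1)=1,\qquad (X^r-z^r)\la\in\ker A^r\quad(r=1,2).
\end{equation}
In that case the solution is given by $\ph(z)=\la(w)$.
\end{theorem}

Sarason understood the interpolation conditions as non-tangential limits. In that form the problem can be solved for any set of nodes, and in any number of variables if we work in the \emph{Schur-Agler class} $\mathcal A_d$, defined in Section \ref{pairs}. By \cite{Ag}, $\mathcal A_d$ is the whole Schur class when $d\le2$.

\medskip\noindent{\bf Problem $\partial NP\mathcal A_d$:} {\em Given a non-empty set $Y\subset\T^d$ and functions $\eta:Y\to\T$ and $\rho:Y\to[0,\infty)^d$, find $\ph\in\mathcal A_d$ such that, for each $\xi\in Y$,
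\begin{equation}\label{ang}
1-\ph(z)\overline{\eta(\xi)}=\sum_r\rho^r(\xi)\big(1-\overline{\xi^r}z^r\big)+o(|z-\xi|)
\end{equation}
as $z\to\xi$ non-tangentially.}

\medskip
An \emph{exact Pick tuple} is a $d$-tuple of positive semidefinite kernels on $Y$ satisfying the relations (\ref{exact}). We regard them as forms on the span $\E$ of the evaluations $e_\xi$, $\xi\in Y$. The tuple is \emph{semiregular} if, whenever $\xi\in Y$ and a sequence $(\la_\nu)$ in $\E$ satisfies
\begin{equation}\label{semi}
\la_\nu(1)\to0,\qquad\sup_\nu A^r[\la_\nu]<\infty,\qquad A^r[(X^r-\xi^r)\la_\nu]\to0\qquad\mbox{for all }r,
\end{equation}
we have $A^r(\la_\nu,e_\xi)\to0$ for all $r$. For finite $Y$ it is enough to test constant sequences.

\begin{theorem}\label{weak}
Problem $\partial NP\mathcal A_d$ is solvable if and only if it has a semiregular exact Pick tuple. If the problem is solvable and $Y$ is finite then it has a rational inner solution of degree at most $|Y|$ in each variable.
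\end{theorem}

When $d=1$ the tuple is just the Pick matrix, so for finite $Y$ semiregularity is another form of Sarason's condition.

\section{Pick pairs and realizations}\label{pairs}
A \emph{graded} Hilbert space is a sum $\M=\M^1\oplus\dots\oplus\M^d$. We write $y^r$ for the components of $y\in\M$, and we let $z\in\C^d$ act on $\M^r$ as the scalar $z^r$. A function $\ph$ analytic on $\D^d$ belongs to $\mathcal A_d$ if there is a map $u$ from $\D^d$ to such a space for which
\begin{equation}\label{model}
1-\ph(z)\overline{\ph(\zeta)}=\ip{(1-\bar\zeta z)u_z}{u_\zeta}.
\end{equation}

A \emph{realization} is a contraction $C=\left[\begin{smallmatrix}a&b\\ g&D\end{smallmatrix}\right]$ on $\C\oplus\M$. It is \emph{regular at $z$} if $1-Dz$ is invertible, as is always the case for $z\in\D^d$. At such points the equation
\begin{equation}\label{transfer}
C(1\oplus zu_z)=\ph(z)\oplus u_z
\end{equation}
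has the unique solution $u_z=(1-Dz)^{-1}g$, $\ph(z)=a+bzu_z$, which is analytic in $z$. We call $\ph$ the \emph{transfer function} of $C$. Realizations of matrix functions are defined similarly. With $v_z=1\oplus zu_z$ we have
\begin{equation}\label{defect}
1-\ph(z)\overline{\ph(\zeta)}=\ip{(1-\bar\zeta z)u_z}{u_\zeta}+\ip{(1-C^*C)v_z}{v_\zeta}.
\end{equation}
The last term is $1-z^1\overline{\zeta^1}$ times a positive kernel on $\D^d$, and so $\ph\in\mathcal A_d$. If $\dim\M<\infty$ then, by Cramer's rule, $\ph$ is rational of degree at most $\dim\M^r$ in $z^r$. If in addition $C$ is unitary then $\ph$ is inner.

Suppose that $\xi\in\T^d$, $\eta\in\T$ and $C(1\oplus\xi y)=\eta\oplus y$. Then $1-C^*C$ annihilates $1\oplus\xi y$, and therefore
\begin{equation}\label{julia}
1-\ph(z)\bar\eta=\ip{(1-\bar\xi z)u_z}{y}
\end{equation}
wherever $C$ is regular. If $C$ is regular at $\xi$ then $y=u_\xi$, and differentiation gives
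\begin{equation}\label{deriv}
\xi^r\,\bar\eta\,\frac{\partial\ph}{\partial z^r}(\xi)=\|u_\xi^r\|^2.
\end{equation}

Given linear maps $\ga^r:\E\to\M^r$, put
\[
\ga\la=\bigoplus_r\ga^r\la,\qquad\ga'\la=\bigoplus_r\ga^rX^r\la,\qquad A^r[\la]=\|\ga^r\la\|^2.
\]
Then $\|\ga'\la-\xi\ga\la\|^2=\sum_rA^r[(X^r-\xi^r)\la]$. The inequality (\ref{stein}) says exactly that
\begin{equation}\label{lurk}
\la(1)\oplus\ga'\la\ \longmapsto\ \la(w)\oplus\ga\la
\end{equation}
is a well-defined contraction. For an exact tuple it is an isometry.

\begin{lemma}\label{topair}
Let $C$ be regular at the nodes and let $\ga\la=\la(u)$. Then $C$ extends the map {\rm(\ref{lurk})} with $w=\ph$, and the forms $A^r$ constitute a regular Pick pair for the jets of $\ph$. Indeed, for every node $\xi$,
\begin{equation}\label{quant}
\|\ga\la\|\le\|(1-D\xi)^{-1}\|\,\|\ga'\la-\xi\ga\la\|\qquad\mbox{whenever }\la(1)=0.
\end{equation}
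\end{lemma}
\begin{proof}
Apply $\la$ to (\ref{transfer}). If $\la(1)=0$ we obtain $\ga\la=D\ga'\la$, that is, $(1-D\xi)\ga\la=D(\ga'\la-\xi\ga\la)$.
\end{proof}

\begin{lemma}\label{tofunction}
If a realization extends the map {\rm(\ref{lurk})} and is regular at the nodes, then $\la(u)=\ga\la$ and $\la(\ph)=\la(w)$ for all $\la\in\E$.
\end{lemma}
\begin{proof}
Let $\delta\la=\la(u)-\ga\la$. Comparison of (\ref{transfer}) and (\ref{lurk}) gives $\delta\la=D\bigoplus_r\delta^rX^r\la$. If $\la$ is a derivative at the node $\xi$ then $(X^r-\xi^r)\la$ is a multiple of a derivative of lower order at $\xi$. By induction on the order, $(1-D\xi)\delta\la=0$, and so $\delta\la=0$. Hence $\la(\ph)=a\la(1)+b\ga'\la=\la(w)$.
\end{proof}

Given a Pick pair or an exact tuple $A$, let $\M^r$ be the completion of $\E/\ker A^r$ and let $\ga^r$ be the quotient map. Let $\mathcal D$ be the closure of the domain of (\ref{lurk}). The \emph{central realization} $C_0$ is the extension of (\ref{lurk}) that vanishes on $\mathcal D^\perp$.

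\begin{lemma}\label{central}
Let $\xi\in\T^d$ and $k\in\ker(1-D_0\xi)$. Then there are $\la_\nu\in\E$ such that $\la_\nu(1)\to0$, $\ga\la_\nu\to k$ and $\ga'\la_\nu\to\xi k$. If $\dim\E<\infty$ the sequence can be taken constant. If, further, $A$ is exact, then {\rm(\ref{lurk})} has a unitary extension on $\C\oplus\M$ such that $\ker(1-D\xi)=\ker(1-D_0\xi)$ for every node $\xi$.
\end{lemma}
\begin{proof}
Since $\|C_0(0\oplus\xi k)\|\ge\|k\|$, we have $0\oplus\xi k\in\mathcal D$. This gives the first two assertions. For the third, let $U$ be a partial isometry from $\mathcal D^\perp$ onto the orthogonal complement of $C_0\mathcal D$, and let $C_t=C_0+tU$, which is unitary for $t\in\T$. As $C_t=C_0$ on $\mathcal D$, we have $\ker(1-D_t\xi)\supset\ker(1-D_0\xi)$. The minors of $1-D_t\xi$ are polynomials in $t$, so the inclusion is strict for only finitely many $t$.
\end{proof}

\section{Three examples}\label{examples}
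The examples are simplest in the half plane. We seek $f$ in the \emph{Pick class} $\Pick$, of analytic maps from $\Pi^2$ to $\overline\Pi$, with real values $w_j$ and gradients $v_j$ at points $x_j\in\R^2$. As shown in Section \ref{pick}, exact Pick pairs then correspond to positive semidefinite matrices satisfying
\begin{equation}\label{loewner}
w_i-w_j=\sum_r(x_i^r-x_j^r)M^r_{ij},\qquad M^r_{jj}=v^r_j.
\end{equation}
We use the fact that a one-variable problem with a singular Pick matrix has at most one solution, even in the angular sense \cite{S}.

\medskip\noindent{\em Minimal positivity does not imply solvability.} Consider the data
\[
\begin{array}{c|cccc}
x_j&(0,0)&(1,1)&(2,1)&(4,2)\\[2pt]
w_j&0&\frac12&\frac23&\frac43\\[2pt]
v_j&(\frac14,\frac14)&(\frac14,\frac14)&(\frac19,\frac49)&(\frac19,\frac49)
\end{array}
\]
The matrices $M^r=p_rp_r^T$, where $p_1=(\frac12,\frac12,\frac13,\frac13)^T$ and $p_2=(\frac12,\frac12,\frac23,\frac23)^T$, satisfy (\ref{loewner}). For any solution of (\ref{loewner}), the upper left $2\times2$ block of $M^1+M^2$ has all entries $\frac12$, and the lower right block of $2M^1+M^2$ has all entries $\frac23$. Hence no diagonal entry of either matrix can be lowered without loss of positivity. Yet there is no solution, even an angular one. The last two nodes force $f(2t,t)=\frac23t$, whereas the first requires the derivative of this function at $0$ to be $\frac34$.

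\medskip\noindent{\em An angular solution need not yield an analytic one.} Define $f_0\in\Pick$ by
\[
-\frac1{f_0(z)}=-\frac1{z^1}+\frac{z^1z^2}{z^1+z^2}.
\]
It has angular gradient $(1,0)$ at the origin. Prescribe its values and gradients at the origin and at the ten points $\pm(1,s)$, $s=1,\dots,5$. The function
\[
f_0(t,st)=\frac{t}{1-t^2s/(1+s)}
\]
has degree $2$ in $t$, and there are three nodes on each of the five lines. Every solution therefore agrees with $f_0$ on these lines. If a solution were analytic at the origin, its cubic Taylor term $q$ would satisfy $(1+s)q(1,s)=s$ for five values of $s$, hence identically. This is impossible at $s=-1$.

\medskip\noindent{\em Minimal positivity does not imply uniqueness.} Prescribe the values $0,1$ and the gradient $(\frac12,\frac12)$ at $(0,0)$ and $(1,1)$. In the only solution of (\ref{loewner}), all entries of both matrices equal $\frac12$. The functions
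\[
f_h(z)=\frac{z^1+z^2}2-\frac{(z^1-z^2)^2}{2(z^1+z^2)+4h},\qquad h\in\R,
\]
are Schur complements of Hermitian pencils with positive coefficients of $z^1$ and $z^2$, and so lie in $\Pick$. They solve the problem exactly when $h\ne0,-1$. The two excluded values are counterparts of the inequations in \cite[Theorem 2.2]{AY}.

\section{Realizations and the boundary measure}\label{measure}
A \emph{Herglotz function} is an analytic $k\times k$ matrix function $H$ on $\D^2$ with $\re H\ge0$. Its real part is the Poisson integral of a positive matrix measure $\mu$ on $\T^2$, whose Fourier coefficients satisfy $\hat\mu(p,q)=0$ when $pq<0$, and
\begin{equation}\label{herg}
H(z)=H(0)+2\sum_{p,q\ge0,\ (p,q)\ne(0,0)}\hat\mu(p,q)(z^1)^p(z^2)^q;
\end{equation}
see \cite[Chapter 2]{Ru}.

We need a realization that is regular off the support of $\mu$. For rational inner functions, regular realizations come from A. Kummert's work \cite{Ku}, as in \cite{AMY}. K. Bickel, J. E. Pascoe and R. Tully-Doyle \cite{BPT} obtained them for inner functions that are rational in one variable. The idea of deriving realizations from orthogonal quadrants is due to Ball, C. Sadosky and V. Vinnikov \cite{BSV} and was developed by Bickel and G. Knese \cite{BK}. The operator $V$ below is the unitary that C. A. Berger, L. A. Coburn and A. Lebow \cite{BCL} attach to a pair of commuting isometries.

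\begin{theorem}\label{spectral}
Let $H$ be a Herglotz function with measure $\mu$. The function $(H-1)(H+1)^{-1}$ has an isometric realization such that, whenever $0<\ep\le1$ and $\xi\in\T^2$ is at distance at least $\ep$ from the support of $\mu$, the operator $1-D\xi$ is invertible and
\[
\|(1-D\xi)^{-1}\|\le K(1+\|H(0)\|)\,\ep^{-4}.
\]
Here $K$ is an absolute constant.
\end{theorem}
\begin{proof}
Let $U_r$ be multiplication by $\overline{t^r}$ on $L^2(\mu)$ and let $J:\C^k\to L^2(\mu)$ be the inclusion of the constants. Then $J^*U_1^pU_2^qJ=\hat\mu(p,q)$ and $J^*J=\re H(0)$. Let $\N_{a,b}$ be the closed span of the ranges of $U_1^pU_2^qJ$ with $p\ge a$ and $q\le b$. The range of $U_1^pU_2^qJ$ is orthogonal to $\N_{a,b}$ if $p<a$ and $q>b$. Put
\[
\M^1=\N_{0,0}\ominus\N_{0,-1},\qquad\M^2=\N_{0,-1}\ominus\N_{1,-1},\qquad\M=\M^1\oplus\M^2.
\]
Then $\M=\N_{0,0}\ominus\N_{1,-1}$ contains the range of $J$. Since
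\[
U_1\M^1=\N_{1,0}\ominus\N_{1,-1},\qquad U_2\M^2=\N_{0,0}\ominus\N_{1,0},
\]
the formula $Vy=U_1y^1+U_2y^2$ defines a unitary operator on $\M$.

Let $P_r$ and $Q_r$ be the projections onto $\M^r$ and $U_r\M^r$, so that $Q_rU_r=U_rP_r$. For $z\in\D^2$ let
\[
s_z=(1-z^1U_1)^{-1}(1-z^2U_2)^{-1}J,\qquad y_z=(P_1+P_2)s_z.
\]
We have $(1-z^1U_1)s_z=\sum_{q\ge0}(z^2U_2)^qJ$, and the terms with $q\ge1$ are orthogonal to $\N_{1,0}$. Likewise $(1-z^2U_2)s_z=\sum_{p\ge0}(z^1U_1)^pJ$, and the terms with $p\ge1$ lie in $\N_{1,0}$. Hence $Q_rs_z-z^rU_rP_rs_z=Q_rJ$ for $r=1,2$. On adding these equations we obtain $(1-Vz)y_z=J$. By (\ref{herg}),
\begin{equation}\label{hreal}
H(z)=H(0)+2J^*(y_z-J)=H(0)+2J^*Vz(1-Vz)^{-1}J.
\end{equation}

We next estimate $R=(1-V\xi)^{-1}$. Let $W_r=\xi^rU_r$. On the support of $\mu$ we have $\sum_r|1-\xi^r\overline{t^r}|^2\ge\ep^2$. There are therefore multiplication operators $B_r$, of norm at most $1/\ep$, such that $B_1(1-W_1)+B_2(1-W_2)=1$. For $y\in\M$ put
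\[
f=(1-V\xi)y=(1-W_1)y^1+(1-W_2)y^2.
\]
Then
\begin{equation}\label{koszul}
y^1=B_1f+(1-W_2)(B_2y^1-B_1y^2).
\end{equation}
The vectors $W_2^qy^1\in\N_{0,q}\ominus\N_{0,q-1}$, $q\in\mathbb Z$, are mutually orthogonal. Thus $x=\sum_{|q|<\nu}(1-|q|/\nu)W_2^qy^1$ satisfies
\[
\ip{y^1}{x}=\|y^1\|^2,\qquad\|x\|^2\le2\nu\|y^1\|^2,\qquad\|(1-W_2^*)x\|^2=\tfrac2\nu\|y^1\|^2.
\]
Taking the inner product of (\ref{koszul}) with $x$ we find
\[
\ep\|y^1\|\le\sqrt{2\nu}\,\|f\|+\sqrt{2/\nu}\,(\|y^1\|+\|y^2\|).
\]
The same estimate holds for $y^2$, since the vectors $W_1^py^2$ are mutually orthogonal. Add the two and take $\nu=\lceil32\ep^{-2}\rceil$, to obtain $\|y\|\le33\ep^{-2}\|f\|$. As $V\xi$ is unitary, $R$ exists and $\|R\|\le33\ep^{-2}$. By (\ref{hreal}), $H$ is analytic at $\xi$.

Finally, let $F=H(0)+1$, so that $\re F=1+J^*J$. Define $C$ on $\C^k\oplus\M$ by
\[
C(c\oplus y)=(c-p)\oplus(Vy+Jp),\qquad\mbox{where } p=2F^{-1}(c-J^*Vy).
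\]
It is an isometry, because
\[
\|C(c\oplus y)\|^2-\|c\oplus y\|^2=-\re\ip{Fp}{p}+\|p\|^2+\|Jp\|^2=0.
\]
By (\ref{hreal}), the choice $p=2(H(z)+1)^{-1}c$, $y=zy_zp$ is consistent with the definition of $p$, and gives $Vy+Jp=y_zp$. So the transfer function is $1-2(H+1)^{-1}$, as required. We have $D=V-2JF^{-1}J^*V$, and (\ref{hreal}) yields
\[
(1-D\xi)^{-1}=R-2RJ(H(\xi)+1)^{-1}J^*V\xi R.
\]
Since $\|(H(\xi)+1)^{-1}\|\le1$ and $\|J\|^2\le\|H(0)\|$, the estimate follows.
\end{proof}

\section{Approximation near the nodes}\label{approx}
We call a quantity depending on $N$ \emph{negligible} if it is $O(N^{-k})$ for every $k$. The aim of this section is the following statement.

\begin{proposition}\label{super}
Let $\ph\in\Schur$ be analytic at the nodes $\xi_1,\dots,\xi_n\in\D^2\cup\T^2$. For every large integer $N$ there is a realization, with transfer function $\ph_N$, such that $\|(1-D_N\xi_j)^{-1}\|=O(N^4)$ and $\partial^\al(\ph_N-\ph)(\xi_j)$ is negligible, for all $j$ and $\al$.
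\end{proposition}

We first show that a measure that is very small near the nodes can be made to vanish there. For a matrix function $H$ put $H^\sharp(z)=H(1/\overline{z^1},1/\overline{z^2})^*$. Thus $H^\sharp=H^*$ on $\T^2$.

\begin{lemma}\label{flatten}
Let $\xi_1,\dots,\xi_n\in\T^2$ be distinct. There are positive constants $c,K_0,K_1,\dots$ with the following property. Suppose that $0<\ep\le c$, that a $2\times2$ Herglotz function $H$ and its reflection $H^\sharp$ are analytic in the ball of radius $\ep$ about each $\xi_j$, and that $\|H+H^\sharp\|\le\sigma$ in these balls. Then there is an analytic matrix function $G$ on $\D^2$, smooth up to the boundary near each $\xi_j$, such that
\begin{enumerate}
\item[\rm(1)] $\|G\|_\infty\le K_0\sigma$ and $\|\partial^\al G(\xi_j)\|\le K_{|\al|}\,\sigma\ep^{-|\al|}$;
\item[\rm(2)] $H+G$ is a Herglotz function whose measure vanishes within distance $c\ep$ of each $\xi_j$.
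\end{enumerate}
\end{lemma}
\begin{proof}
Use Cayley transforms to pass to coordinates $s\in\Pi^2$ in which the nodes are points $x_j\in\R^2$. After multiplying $\ep$ by a constant, we can assume that $Q=\frac12(H+H^\sharp)$ is analytic and bounded by $\sigma$ in the polydisc of radius $\ep$ about each $x_j$. At real points of these polydiscs $Q$ is Hermitian, and it is the density of the measure of $H$. Let $\ell_\theta(s)=s^1+\theta s^2$. Fix a compact interval $\Theta\subset(0,\infty)$, of positive length, such that $\ell_\theta(x_i)\ne\ell_\theta(x_j)$ for $\theta\in\Theta$ and $i\ne j$.

Let $\theta_{k0},\dots,\theta_{kk}$ be equally spaced points that span $\Theta$ (any one point if $k=0$), and let $\Lambda_{kl}$ be the corresponding Lagrange polynomials. Then
\[
\ell_\theta(s)^k=\sum_{l=0}^k\Lambda_{kl}(\theta)\,\ell_{\theta_{kl}}(s)^k.
\]
On the unit circle $|\Lambda_{kl}|\le L^kk^k/(l!\,(k-l)!)\le(2\mathrm eL)^k$, where $L$ depends only on $\Theta$. The coefficients of $\Lambda_{kl}$ obey the same bound. By comparing powers of $\theta$ we express each monomial of degree $k$ as a real combination of the $\ell_{\theta_{kl}}(s)^k$. Together with the Cauchy estimates this gives, for each $j$, an expansion
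\[
Q(s)=\sum_{k\ge0}\sum_{l=0}^kc_{kl}\,\ell_{\theta_{kl}}(s-x_j)^k,\qquad c_{kl}=c_{kl}^*,\qquad\sum_l\|c_{kl}\|\le\sigma(K/\ep)^k,
\]
where $K$ depends only on $\Theta$.

Fix a smooth function $\chi:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$, and let
\[
h_k(\zeta)=\frac1{\pi\ii}\int\frac{\chi(t)t^k}{t-\zeta}\,\mathrm dt,\qquad\zeta\in\Pi.
\]
Then $h_k$ is smooth on $\overline\Pi$, its derivative of order $\nu$ is $O((k+1)^{\nu+1})$ uniformly, and $\re h_k(t)=\chi(t)t^k$ on $\R$. With $\delta=\ep/(2K)$, put
\[
G_j(s)=\sum_{k,l}c_{kl}\,\delta^k\,h_k\big(\ell_{\theta_{kl}}(s-x_j)/\delta\big).
\]
Since $\sum_l\|c_{kl}\|\delta^k\le2^{-k}\sigma$, the function $G_j$ is analytic on $\Pi^2$ and satisfies estimates of the form (1). Let $B_j$ be the disc in $\R^2$ of radius $c_1\ep$ about $x_j$. If $c_1$ and $c$ are small then $\re G_j=Q$ on $B_j$, and $\re G_j=0$ on $B_i$ for $i\ne j$.

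It remains to restore positivity. Fix distinct $\theta_0,\dots,\theta_n\in\Theta$ and let
\[
G_0(s)=\sum_{i=0}^n\Big(1-\sum_{j=1}^nh_0\big(\ell_{\theta_i}(s-x_j)/(c_2\ep)\big)\Big).
\]
For small $\ep$, each bracket has real part in $[0,1]$ on $\R^2$, and this real part vanishes within a fixed multiple of $\ep$ of every node. Suppose that $s\in\R^2$ and no bracket has real part $1$ at $s$. Then for each $i$ there is a $j$ with $|\ell_{\theta_i}(s-x_j)|<c_2\ep$. Two values of $i$ share the same $j$, and so $s\in B_j$, provided that $c_2$ is small. Thus $\re G_0\ge1$ outside $\bigcup B_j$.

Take $G=K'\sigma G_0-\sum_{j\ge1}G_j$, where the constant $K'$ is such that $K'\sigma\ge\sum_{j\ge1}\|G_j\|_\infty$. Outside $\bigcup B_j$ we have $\re G\ge0$ on $\R^2$. On $\bigcup B_j$ the measure whose Poisson integral is $\re(H+G)$ has density $K'\sigma\re G_0$. This measure is therefore positive, and it vanishes near the nodes as stated.
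\end{proof}

The next proof uses a local Darlington embedding, made analytic by multiplication by a high power of $z^1z^2$, a device found in \cite[Section 5.5]{Ru}. It depends on the theorem of J. Bochnak and J.-J. Risler \cite{BR} that \emph{a non-negative real-analytic germ in two variables is the sum of two squares of real-analytic germs}.

\medskip
\begin{proof}[Proof of Proposition \ref{super}]
On $\T^2$, near the boundary nodes, we can write $1-|\ph|^2=|\beta|^2$ with $\beta$ complex-valued and real-analytic. Let $\chi:\T^2\to[0,1]$ be smooth, equal to $1$ near these nodes, and supported where $\ph$ and $\beta$ are analytic. With $\psi=(z^1z^2)^N$, define on $\T^2$
\[
T=\begin{bmatrix}\ph&\chi\beta\psi\\ \chi\bar\beta\psi&-\chi^2\bar\ph\psi^2\end{bmatrix}.
\]
On the support of $\chi$ this is obtained from the unitary matrix $\left[\begin{smallmatrix}\ph&\beta\\ \bar\beta&-\bar\ph\end{smallmatrix}\right]$ by multiplying on both sides by $\mathrm{diag}(1,\chi\psi)$. Hence $\|T\|\le1$ almost everywhere, and $T$ is unitary near the boundary nodes.

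Replace each of the smooth functions $\chi\beta$, $\chi\bar\beta$, $\chi^2\bar\ph$ by the sum of its Fourier series over $[-N,N]^2$. The resulting function $T_N$ is bounded and analytic on $\D^2$, and $\|T_N-T\|_\infty<\tau$ on $\T^2$ for some negligible $\tau>0$. Put $S=T_N/(1+\tau)$. Then $\|S\|_\infty<1$ and $S_{11}=\ph/(1+\tau)$.

Consider the ball of radius $2/N$ in $\C^2$ about a boundary node. The monomials with exponents in $[-2N,2N]^2$ are uniformly bounded there. So the derivatives of any fixed order of our three partial sums are bounded on the ball, uniformly in $N$. At the node they differ negligibly from the derivatives of the functions being approximated. By Taylor's theorem, $S$ differs negligibly on the ball from the analytic continuation of $T$, which is bounded and satisfies $T^\sharp T=1$. Thus $S$ is bounded, and $1-S^\sharp S$ is negligible, on the ball of radius $1/N$.

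The matrix $S$ has at most $2n+2$ eigenvalues in all at the origin and the boundary nodes. We can therefore choose $t\in\T$, depending on $N$, so that $(1-tS)^{-1}$ is bounded at these points uniformly in $N$. By the Cauchy estimates it remains bounded within distance $c/N$ of the boundary nodes, for some $c>0$. Let
\[
H=(1+tS)(1-tS)^{-1}.
\]
This is a Herglotz function. It is bounded at the origin and on balls of radius $\ep=c/(2N)$ about the boundary nodes, and on these balls
\[
H+H^\sharp=2(1-\bar tS^\sharp)^{-1}(1-S^\sharp S)(1-tS)^{-1}
\]
is negligible. Let $G$ be given by Lemma \ref{flatten}, and put
\[
S'=\bar t\,(H+G-1)(H+G+1)^{-1}.
\]
By Theorem \ref{spectral}, $S'$ has a realization with $\|(1-D_N\xi_j)^{-1}\|=O(N^4)$ at the boundary nodes. At interior nodes this bound is trivial. Compression gives a realization of $\ph_N=S'_{11}$ with the same $D_N$. Moreover
\[
S'-S=2\bar t\,(H+1)^{-1}G\,(H+G+1)^{-1}.
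\]
The two inverses are bounded by $1$, and their derivatives at the nodes grow at most polynomially in $N$. The derivatives of $G$ at the nodes are negligible. Hence so are those of $\ph_N-\ph$.
\end{proof}

\section{The solvability criterion}\label{criterion}
We use two standard facts from real algebraic geometry. Sets and functions defined from semialgebraic ones by first-order formulae are semialgebraic, and a semialgebraic function on $[1,\infty)$ is $O(t^k)$ at infinity for some $k$ \cite[Propositions 2.2.4 and 2.6.1]{BCR}.

\medskip
\begin{proof}[Proof of Theorem \ref{main}]
(3)$\Rightarrow$(1) is trivial.

(2)$\Rightarrow$(3). Let $C_0$ be the central realization of a regular Pick pair. If $\xi\in\T^2$ is a node and $k\in\ker(1-D_0\xi)$ then, by Lemma \ref{central}, $k=\ga\la$ for some $\la$ with $\la(1)=0$ and $\ga'\la=\xi\ga\la$. Regularity gives $k=0$. Since $\M$ is finite-dimensional, $C_0$ is regular at the nodes. By Lemma \ref{tofunction} its transfer function is a solution, and its degree in $z^r$ is at most $\rank A^r\le\dim\E$.

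(1)$\Rightarrow$(2). Regard the data $w$ as a point of the dual space $\E^*$, and fix norms on $\E$ and $\E^*$. For $t\ge1$ let $\mathcal K_t$ be the set of those $w'\in\E^*$ that have a Pick pair $A$ with $\|A^r\|\le t$ and
\[
\sum_rA^r[\la]\le t\sum_rA^r[(X^r-\xi_j^r)\la]\qquad\mbox{whenever }\la(1)=0,\ 1\le j\le n.
\]
Any such pair is regular. The sets $\mathcal K_t$ contain $0$, are compact and increase with $t$, and the set $\{(w',t):w'\in\mathcal K_t\}$ is semialgebraic. Thus
\[
\Delta(t)=\mathrm{dist}(w,\mathcal K_t)
\]
is a semialgebraic function.

Let $\ph$ be a solution, and apply Lemma \ref{topair} to the realizations given by Proposition \ref{super}. The derivatives of $u_z=(1-D_Nz)^{-1}g_N$ at the nodes grow at most polynomially in $N$, and so does the constant in (\ref{quant}). Hence there is an integer $p$ such that the jets of $\ph_N$ lie in $\mathcal K_{N^p}$ for all large $N$. It follows that $\Delta(N^p)$ is negligible.

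If $\Delta$ never vanished then $1/\Delta$ would be a semialgebraic function that is not $O(t^k)$ for any $k$. Therefore $\Delta(t)=0$ for some $t$. Since $\mathcal K_t$ is closed, $w\in\mathcal K_t$, and $w$ has a regular Pick pair.
\end{proof}

The proof shows that every solvable problem is solved by the transfer function of a realization that is regular at the nodes. By adding more and more conditions at the origin we obtain a boundary form of Carath\'eodory's approximation theorem.

\begin{corollary}
Let $\ph\in\Schur$ be analytic at finitely many given points of $\T^2$. Then $\ph$ is the locally uniform limit on $\D^2$ of rational functions $\ph_k\in\Schur$ such that $\ph_k$ is analytic at these points and agrees with $\ph$ there to order $k$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{sarason2}]
Problem $\partial NP\Schur$ is a case of Problem $\partial CF\Schur$ with all $m_j=2$. If it is solvable, it has a solution with a realization regular at the nodes. By (\ref{julia}) and (\ref{deriv}), the matrices $A^r_{ij}=\ip{u^r_{\xi_i}}{u^r_{\xi_j}}$ form an exact Pick pair. It is regular by Lemma \ref{topair}.

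Conversely, let $A$ be a regular exact pair. By Lemma \ref{central}, both the central realization and some unitary extension of (\ref{lurk}) are regular at the nodes. By Lemma \ref{tofunction} and (\ref{deriv}), both transfer functions are solutions. The second is rational inner, of the stated degree.

Suppose that the solution is unique. Then the transfer function of $C_0$ is inner. As $1-C_0^*C_0$ is the projection onto $\mathcal D^\perp$, equation (\ref{defect}) shows that $v_z\in\mathcal D$ for almost every $z\in\T^2$. Since $v_z$ is rational, the same holds for all $z\in\D^2$. Thus $1\oplus zu_z=\la(1)\oplus\ga'\la$ for some $\la$. On applying $C_0$ we get $u_z=\ga\la$, and (\ref{unique}) follows.

Now let $A$ have maximal rank, and suppose that $\la$ satisfies (\ref{unique}) at $z$. Let $\ph$ be any solution. By Theorem \ref{main}, with $z$ as an extra node, there is a solution that takes the value $\ph(z)$ at $z$ and has a realization $C$ regular at the nodes. Let $B$ be the regular exact pair that it defines. The pair $\frac12(A+B)$ is also regular and exact, and so $\ker A^r\subset\ker B^r$ by maximality. The maps $\ga,\ga'$ belonging to $C$ therefore satisfy $\ga'\la=z\ga\la$, and
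\[
C(1\oplus z\ga\la)=\la(w)\oplus\ga\la.
\]
By the uniqueness of the solution of (\ref{transfer}), $\ph(z)=\la(w)$.
\end{proof}

\begin{note}
Testing the criterion.
\end{note}
The Pick pairs (or the exact ones) form a convex set defined by linear matrix inequalities. Choose a member $A$ of maximal rank. Its kernels are contained in those of every other member. If $A$ is not regular and $\la$ violates (\ref{regular}), then every regular member must have $\la$ in both its kernels. Impose these linear equations and repeat. The maximal rank falls at each step, so after at most $2\dim\E+1$ steps we reach either the empty set or a regular pair of maximal rank. The procedure is akin to facial reduction \cite{BW}.

\begin{note}
Limits of the method.
\end{note}
Theorem \ref{main} does not cover nodes on the faces $\T\times\D$ and $\D\times\T$. Its analogue for the Schur class in three or more variables is false even for interior nodes, since that class is strictly larger than $\mathcal A_d$; see \cite[Section 2]{AMY}.

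\section{Angular solutions on arbitrary sets}\label{angular}
\begin{proof}[Proof of Theorem \ref{weak}]
Sufficiency. Let $A$ be a semiregular exact tuple and write $\ga_\xi=\ga e_\xi$. Let $C$ be the central realization or, if $Y$ is finite, the unitary realization of Lemma \ref{central}. That lemma and semiregularity show that $\ker(1-D\xi)$ is orthogonal to each component $\ga^r_\xi$, for all $\xi\in Y$.

Fix $\xi\in Y$ and put $\eta=\eta(\xi)$. Since $C(1\oplus\xi\ga_\xi)=\eta\oplus\ga_\xi$, equation (\ref{julia}) holds with $y=\ga_\xi$. Together with (\ref{defect}) it gives
\[
\min_r(1-|z^r|^2)\,\|u_z\|^2\le1-|\ph(z)|^2\le2|1-\ph(z)\bar\eta|\le2|z-\xi|\,\|u_z\|\,\|\ga_\xi\|.
\]
Hence $u_z$ stays bounded as $z\to\xi$ non-tangentially, and
\[
(1-D\xi)(u_z-\ga_\xi)=D(z-\xi)u_z\to0.
\]
Every weak cluster point of $u_z-\ga_\xi$ thus lies in $\ker(1-D\xi)$. Consequently $\ip{u_z^r}{\ga_\xi^r}\to\|\ga^r_\xi\|^2=\rho^r(\xi)$, and (\ref{ang}) follows from (\ref{julia}). When $Y$ is finite, $\ph$ is rational inner of degree at most $\rank A^r\le|Y|$ in $z^r$.

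Necessity. Let $\ph$ be a solution, with a model (\ref{model}). We first show that $u_z$ has a limit at each node, a fact known from \cite{AMYcara,AMY}. Fix $\xi\in Y$. For $\delta\in(0,\infty)^d$ let $z_t=\xi(1-t\delta)$, with the product taken coordinatewise. By (\ref{ang}) and (\ref{model}), $u_{z_t}$ is bounded as $t\downarrow0$. Any weak cluster point $y$ satisfies
\begin{equation}\label{limit}
1-\ph(z)\overline{\eta(\xi)}=\ip{(1-\bar\xi z)u_z}{y}\qquad\mbox{for all }z\in\D^d.
\end{equation}
Let $y'$ be a cluster point for another direction $\delta'$. By (\ref{ang}) and (\ref{limit}),
\[
\ip{\delta'y'}{y}=\rho(\xi)\cdot\delta'=\ip{\delta'y'}{y'},
\]
and therefore
\[
0\le\ip{\delta'(y-y')}{y-y'}=\ip{\delta'y}{y}-\rho(\xi)\cdot\delta'.
\]
The right side is linear in $\delta'$, non-negative on the open orthant and zero at $\delta$. It vanishes identically, so that $\|y^r\|^2=\rho^r(\xi)$ and $y'=y$. Call this common weak limit $\ga_\xi$. On letting $z$ tend radially to another node in (\ref{limit}), we see that the Gram kernels of the vectors $\ga^r_\xi$ form an exact Pick tuple.

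By (\ref{limit}) and linearity,
\[
\overline{\la(1)}-\ph(z)\overline{\la(w)}=\ip{u_z}{\ga\la}-\ip{zu_z}{\ga'\la}\qquad(\la\in\E).
\]
Suppose that $(\la_\nu)$ satisfies (\ref{semi}), and that $\ga\la_\nu\to k$ weakly along a subsequence. Then $\ga'\la_\nu\to\xi k$ weakly along it. As $\ph$ is not identically zero, there is a constant $c$ such that
\[
c\,\ph(z)=\ip{(1-\bar\xi z)u_z}{k}\qquad\mbox{for all }z\in\D^d.
\]
Put $z=z_t$ and let $t\downarrow0$. We find first that $c=0$ and then, after dividing by $t$, that $\ip{\delta\ga_\xi}{k}=0$. Since $\delta$ is arbitrary, $k$ is orthogonal to each $\ga^r_\xi$. This holds for every weak cluster point $k$, and so the tuple is semiregular.
\end{proof}

\section{Boundary interpolation in the Pick class}\label{pick}
Theorem \ref{sarason2} keeps its form in the half plane, which is the setting of \cite{AY}. For $c\in\C^n$ write $M^r[c]=\sum c_i\bar c_jM^r_{ij}$.

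\begin{theorem}
Let $x_1,\dots,x_n\in\R^2$ be distinct, let $w_j\in\R$ and let $v_j\in[0,\infty)^2$. There exists $f\in\Pick$, analytic at each $x_j$, with $f(x_j)=w_j$ and $\nabla f(x_j)=v_j$, if and only if there are positive semidefinite matrices $M^1,M^2$ that satisfy {\rm(\ref{loewner})} and the following condition: for each $j$ and each $c\in\C^n$ with $\sum c_i=0$,
\[
\big((x_i^r-x_j^r)c_i\big)_i\in\ker M^r\ \ (r=1,2)\quad\Longrightarrow\quad c\in\ker M^r\ \ (r=1,2).
\]
In that case $f$ can be taken real rational, of degree at most $\rank M^r$ in the $r$th variable.
\end{theorem}
\begin{proof}
Let $\omega(z)=\ii(1+z)/(1-z)$, and write $x_j^r=\omega(\xi_j^r)$ and $w_j=\omega(\eta_j)$. The solutions $f$ correspond to the solutions $\ph=\omega^{-1}\circ f\circ(\omega,\omega)$ of Problem $\partial NP\Schur$ with
\[
\rho_j^r=v_j^r/|d_j^r|^2,\qquad\mbox{where } d_j^r=\frac{1-\xi_j^r}{1-\eta_j}.
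\]
Real rational solutions correspond to rational inner ones. The identity
\[
\omega(z)-\overline{\omega(\zeta)}=\frac{2\ii(1-z\bar\zeta)}{(1-z)(1-\bar\zeta)}
\]
shows that the substitution $M^r_{ij}=d_i^r\,\overline{d_j^r}A^r_{ij}$ turns (\ref{exact}) into (\ref{loewner}).

Put $b_i=c_i/(1-\eta_i)$. Then $((x_i^r-x_j^r)c_i)_i\in\ker M^r$ if and only if $(X^r-\xi_j^r)b\in\ker A^r$. Suppose that this is so for $r=1,2$. Then $M^r[c]=|1-\xi_j^r|^2A^r[b]$. Also $\sum_ib_i(1-\eta_i\bar\eta_j)=0$ by (\ref{exact}), whence $\sum c_i=(1-\eta_j)\sum b_i$. The stated condition is therefore equivalent to the regularity of $A$, and Theorem \ref{sarason2} applies.
\end{proof}

\end{document}
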